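\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Defin}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\numberwithin{equation}{section}

\def\SSM{s_{\rm SM}}
\def\id{\operatorname{id}}
\def\Inv{\operatorname{Inv}}
\def\hP{\operatorname{ht}_P}
\def\Gr{\operatorname{Gr}}
\def\Fl{\operatorname{Fl}}
\def\oS{\mathring{\Sigma}}
\def\oP{\mathring{\Pi}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}

\begin{document}

\title[Projected Richardson varieties and Kac--Moody Schubert cells]
{Chern Classes of Open Projected Richardson Varieties and of Kac--Moody Schubert Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Segre--MacPherson and Segre motivic Chern classes of open projected Richardson varieties in $G/P$ are known to agree with pullbacks of classes of affine Schubert cells, up to a factor coming from a normal bundle. We extend this comparison to a family of Kac--Moody flag varieties, and show that for every $G/P$ one member of the family gives no factor at all. We also bound the factor sharply from below when only the torus of $G$ is used. In type $A$, we extend the pipe dream formula for open positroid varieties to all partial flag varieties.
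\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple, simply connected complex group with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. The cells $\oS_w=BwB/B$ and $\oS^u=B^-uB/B$ meet exactly when $u\leq w$. Let $P\supset B$ be a proper parabolic subgroup, $\pi\colon G/B\to G/P$ the projection, and $W^P$ the set of shortest representatives of $W/W_P$. The \emph{open projected Richardson varieties}
\[
\oP_{u,w}=\pi(\oS^u\cap\oS_w),\qquad u\leq w,\quad w\in W^P,
\]
stratify $G/P$, see \cite{KLS}. We write $S(Z)$ for either the Segre--MacPherson (SM) class of $Z$ in equivariant cohomology or its Segre motivic Chern class in equivariant $K$-theory.

He and Lam \cite{HL} related the classes of the closures of these strata to affine Schubert classes. Fan, Guo, Su and Xiong \cite[Theorem 1.1]{FGSX} refined this to SM classes, and Su, Xiong and Zhong \cite[Theorem 1.1]{SXZ} to motivic classes. To state their results, take a dominant coweight $\lambda$ with stabilizer $W_P$. The orbit $\Gr_\lambda$ in the affine Grassmannian retracts onto $G/P$, and there is a continuous map $\phi_\lambda\colon G/P\subset\Gr_\lambda\to\Fl_G$ to the affine flag variety. After restriction to $G/P$, which loses no information, both theorems read
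\begin{equation}\label{eq:old}
\phi_\lambda^*\,S(\oS^{ut_\lambda w^{-1}})=\kappa(\cN_\lambda)\cdot S(\oP_{u,w}).
\end{equation}
Here $\cN_\lambda$ is the normal bundle of $G/P$ in $\Gr_\lambda$, and $\kappa$ is the Euler class divided by the total Chern class.

The factor $\kappa(\cN_\lambda)$ is trivial only for minuscule $\lambda$. It can be large: for complete flags in $\mathbb C^n$, the rank of $\cN_\lambda$ is at least $\binom n3$, so for $n\geq6$ the non-equivariant form of \eqref{eq:old} is $0=0$.

Our first result removes the factor for every $G/P$. We introduce \emph{models} of $G/P$ (Definition \ref{def:model}), which are Kac--Moody groups $\tilde G$ containing two copies of $G$ in a suitable position. Let $\tilde T,\tilde W,\tilde X$ be the torus, Weyl group and flag variety of $\tilde G$. A model gives an injection $(u,w)\mapsto f_{u,w}$ of $W\times W^P$ into $\tilde W$, a vector bundle $\cN$ on $G/P$, and pullback homomorphisms
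\[
\Phi\colon H^*_{\tilde T}(\tilde X)\to H_T^*(G/P),\qquad \Phi\colon K_{\tilde T}(\tilde X)\to K_T(G/P).
\]

\begin{Th}[Theorems \ref{thm:main} and \ref{thm:exact}]\label{thm:A}
For every model, in cohomology and in $K$-theory,
\[
\Phi\big(S(\oS^{f_{u,w}})\big)=\kappa(\cN)\cdot S(\oP_{u,w}).
\]
\begin{enumerate}
\item The loop group of $G$ gives a model for each $\lambda$, and there the identity is \eqref{eq:old}.
\item Every $G/P$ has a model with $\cN=0$, obtained by gluing two copies of the Dynkin diagram of $G$. In this model, for all $f\in\tilde W$,
\[
\Phi\big(S(\oS^{f})\big)=
\begin{cases}S(\oP_{u,w}),& f=f_{u,w}\text{ with }u\leq w,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{Th}

The group in (2) has the smallest possible rank, and $\Phi$ presents $H_T^*(G/P)$ as a quotient of $H^*_{\tilde T}(\tilde X)$.

In \eqref{eq:old}, the loop rotation parameter is set to zero. In Theorem \ref{thm:A}(2), the extra equivariant parameters go instead to classes of line bundles on $G/P$. Our second result shows that this is necessary, and finds the best factor available without it. For a root or a coroot, let $\hP$ be the sum of its coefficients at the nodes outside the Levi subgroup. Let $R^P$ be the set of roots of the unipotent radical of $P$, and put
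\[
e_P=\min\Big\{\sum_{\beta\in R^P}(\hP\beta-1),\ \sum_{\beta\in R^P}(\hP\beta^\vee-1)\Big\}.
\]

\begin{Th}[Theorem \ref{thm:bound}]\label{thm:B}
Let $\tilde G$ be a symmetrizable Kac--Moody group whose Dynkin diagram contains that of $G$. If $G$ has type $B_n$, $n\geq2$, assume that $T$ has isolated fixed points on $\tilde X$. Suppose that an identity of the form \eqref{eq:old} holds for a continuous map $G/P\to\tilde X$ equivariant for the compact torus, and an equivariant bundle $\cN$ with nonzero weights at the base point. Then $\operatorname{rk}\cN\geq e_P$. The bound is attained by an untwisted or a twisted affine flag variety.
\end{Th}

Note that $e_P=0$ exactly when $P$ is minuscule or cominuscule. In simply laced types, the factor in \eqref{eq:old} for the smallest $\lambda$ attains the bound. In other types it need not. For isotropic $k$-planes in a symplectic $\mathbb C^{2n}$ with $k<n$, the rank drops from $\binom{k+1}2$ to $\binom k2$.

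We then turn to combinatorics. For Grassmannians, the classes $S(\oP_{u,w})$ are weighted counts of periodic pipe dreams, by \cite[Theorem 1.2]{FGSX} and \cite{SXZ}. We remove the restriction to Grassmannians.

\begin{Th}[Theorem \ref{thm:pipe}]\label{thm:C}
In $\Fl(k_1,\ldots,k_m;n)$, the class $S(\oP_{u,w})$ is represented by a weighted count of colorings of an explicit string diagram. The count is symmetric in the Chern roots of each tautological subquotient. For $m=1$, in cohomology, it is the function $\tilde F_f$ of \cite{FGSX}.
\end{Th}

Several ingredients come from earlier work. Glued Dynkin diagrams were introduced by He, Knutson and Lu, and by Bao and He, to build atlases on $G/P$; see \cite{BH}. Charts inside the affine flag variety were found in \cite{GKL,Hu}. An atlas compares the two sides near one fixed point at a time. Here the identification of tori varies with the fixed point, and we show that these identifications come from a single pullback. The factorization used in the proof of Theorem \ref{thm:main} appears, for translations, in \cite{HL,Hu}. Yang--Baxter elements and their orthogonality go back to \cite{LLT}, see also \cite{NN}, and their relation to Segre classes of Schubert cells is known, see \cite{KZ}. The diagrammatic argument for Theorem \ref{thm:C} adapts that of \cite[Section 7]{FGSX}.

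Section \ref{sec:prelim} fixes notation. Section \ref{sec:finite} collects all the classes $S(\oP_{u,w})$ into one product formula, and Section \ref{sec:models} constructs models. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:comp}, \ref{sec:small} and \ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

Let $R$ be the root system of $G$, with simple roots $\alpha_i$ $(i\in I)$ and root lattice $Q$. Let $L\supset T$ be the Levi subgroup of $P$, with nodes $J\subset I$ and positive roots $R_P^+$. Thus $R^P=R^+\setminus R_P^+$. Write $w_0,w_P$ for the longest elements of $W,W_P$, and $w^P=w_0w_P$. For $j\in J$, the root $w^P\alpha_j=\alpha_{\sigma(j)}$ is simple. We put $\sigma(z)=w^Pz(w^P)^{-1}$ for $z\in W_P$. The shortest representatives of $\sigma(W_P)\backslash W$ are the elements $w^Pw^{-1}$ with $w\in W^P$.

\subsection{Segre classes}
Cohomology has rational coefficients. Let $Z$ be a locally closed $T$-stable subset of a smooth quasi-projective $T$-variety $M$, and let $\beta$ be a character. We treat both theories at once, with the conventions
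\[
\begin{array}{llll}
\text{cohomology:}& S(Z)=\dfrac{c_{\rm SM}(Z)}{c^T(TM)},& q=1,& p(\beta)=\dfrac{\beta}{1+\beta};\\[2.5ex]
K\text{-theory:}& S(Z)=\dfrac{MC_y(Z)}{\lambda_y(T^*M)},& q=-y,& p(\beta)=\dfrac{1-e^{-\beta}}{1-qe^{-\beta}}.
\end{array}
\]
We write $\SSM$ for $S$ when only cohomology is meant. In both cases $p(0)=0$, and
\begin{equation}\label{eq:p}
p(\beta)^{-1}+p(-\beta)^{-1}=1+q\qquad(\beta\neq0).
\end{equation}
At a fixed point, $\kappa(\cN)$ restricts to the product of $p(\chi)$ over the weights $\chi$ of $\cN$.

A class is identified with its tuple of restrictions to fixed points. These lie in the coefficient ring with all $1+\beta$, respectively all $1-qe^{\beta}$, inverted. Any homomorphism of character lattices induces a homomorphism of such rings.

The classes $c_{\rm SM}$ and $MC_y$ are additive, and they commute with proper pushforward, open restriction and external products; see \cite{Oh,AMSS}. In particular, $S$ commutes with pullback along $\pi$, which is equivariantly trivial near each fixed point. If $\pi$ maps $Z\subset G/B$ isomorphically onto its image, the localization formula gives
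\begin{equation}\label{eq:push}
S(\pi(Z))|_v=\sum_{z\in W_P}\frac{S(Z)|_{vz}}{vz(D_P)},\qquad D_P=\prod_{\alpha\in R_P^+}p(-\alpha).
\end{equation}
This applies to $Z=\oS^u\cap\oS_w$ for $w\in W^P$. We put $\oP_{u,w}=\varnothing$ when $u\not\leq w$.

By \cite[Section 2]{KWY}, the chart $vB^-B/B$ is $T$-equivariantly isomorphic to $\oS_v\times\oS^v$. The first projection preserves $B^-$-orbits, and the second preserves $B$-orbits. Hence $\oS^u$ and $\oS_w$ are pulled back from different factors of the chart, and in both theories
\begin{equation}\label{eq:prod}
S(\oS^u\cap\oS_w)|_v=S(\oS^u)|_v\cdot S(\oS_w)|_v.
\end{equation}

\subsection{Kac--Moody flag varieties}
Fix a symmetrizable generalized Cartan matrix with nodes $\tilde I$, root lattice $\tilde Q$ and Weyl group $\tilde W$. Let $\tilde G$ be the Kac--Moody group with torus $\tilde T=\operatorname{Hom}(\tilde Q,\mathbb C^*)$, and $\tilde X=\tilde G/\tilde B$ its flag variety \cite{Ku}. For $g\in\tilde W$, let $\Inv(g)$ be the set of positive roots $\xi$ with $g^{-1}\xi<0$. It consists of $\ell(g)$ real roots.

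The Hecke algebra of $\tilde W$ has basis $\tau_f$, normalized by $\tau_i^2=(1-q)\tau_i+q$. Put
\[
h_i(\beta)=1-p(\beta)+p(\beta)\tau_i.
\]
These elements satisfy the Yang--Baxter relations \cite{LLT,NN}, and $h_i(\beta)h_i(-\beta)=1$ by \eqref{eq:p}. So for any word $g=s_{i_1}\cdots s_{i_l}$, reduced or not, the product
\[
Y_g=h_{i_1}(\beta_1)\cdots h_{i_l}(\beta_l),\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},
\]
depends only on $g$. Letting $\tilde W$ act on coefficients only, we have
\begin{equation}\label{eq:cocycle}
Y_{ab}=Y_a\cdot a(Y_b),\qquad
Y_g=\Big(\prod_{\xi\in\Inv(g)}p(\xi)\Big)\tau_g+(\text{terms }\tau_f\text{ with }f<g).
\end{equation}

The classes of the opposite Schubert cells of $\tilde X$ are given by
\begin{equation}\label{eq:KM}
\sum_{f\in\tilde W}S(\oS^f)|_g\,\tau_f=Y_g.
\end{equation}
In cohomology they form the basis dual to the classes $c_{\rm SM}(\oS_f)$. Indeed, \eqref{eq:KM} restates the recursion \cite[Proposition 5.2]{FGSX}, whose proof by Bott--Samelson resolutions applies to any $\tilde G$. In $K$-theory we take \eqref{eq:KM} as the definition; it is the Demazure--Lusztig recursion used in \cite{SXZ}. Lemma \ref{lem:cells} confirms that it gives the geometric classes in finite type. The lowest degree term of $\SSM(\oS^f)$ is the Schubert class $[\Sigma^f]$.

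\section{A product formula for the finite Chern classes}\label{sec:finite}

Let $\cH_P\subset\cH$ be the Hecke algebras of $W_P\subset W$ over the fraction field of the coefficient ring. We write $[\tau_a]C$ for the coefficient of $\tau_a$ in $C$. All classes in this section are the geometric ones. The first two lemmas are known, and we prove them to fix conventions.

\begin{Lemma}\label{lem:cells}
For $v\in W$,
\[
\sum_{u\in W}S(\oS^u)|_v\,\tau_u=Y_v,\qquad
\sum_{w\in W}S(\oS_w)|_v\,\tau_{w_0w^{-1}}=Y_{vw_0}^{-1}.
\]
\end{Lemma}

\begin{proof}
Let $\pi_i\colon G/B\to G/P_i$ be the $\mathbb P^1$-bundle attached to $i\in I$. Let $(Z_0,Z_1)$ be $(\oS^u,\oS^{us_i})$ with $u<us_i$, or $(\oS_{ws_i},\oS_w)$ with $w<ws_i$. Then $Z_1$ maps isomorphically onto $\pi_i(Z_1)$, whose preimage is $Z_0\sqcup Z_1$. Put $A_k=S(Z_k)$ and $p=p(v\alpha_i)$. By \eqref{eq:push},
\[
(A_0+A_1)|_{vs_i}=(A_0+A_1)|_v=\frac{A_1|_v}{p(-v\alpha_i)}+\frac{A_1|_{vs_i}}{p}.
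\]
Using \eqref{eq:p}, we obtain
\[
A_0|_{vs_i}=(1-p)A_0|_v+qpA_1|_v,\qquad A_1|_{vs_i}=pA_0|_v+(1-qp)A_1|_v.
\]
So replacing $v$ by $vs_i$ multiplies the first sum on the right by $h_i(v\alpha_i)$. It multiplies the second sum on the left by $h_{i^*}(v\alpha_i)$, where $\alpha_{i^*}=-w_0\alpha_i$. By \eqref{eq:cocycle}, $Y_v$ and $Y_{vw_0}^{-1}$ obey the same rules. Both sides of the first identity equal $1$ at $v=\id$, and both sides of the second equal $1$ at $v=w_0$.
\end{proof}

\begin{Lemma}\label{lem:orth}
Every $C\in\cH_P$ satisfies
\[
C=\sum_{z\in W_P}\frac{[\tau_{w_P}](Y_{zw_P}^{-1}C)}{z(D_P)}\,Y_z.
\]
\end{Lemma}

\begin{proof}
The elements $Y_a$, $a\in W_P$, form a basis, so we may take $C=Y_a$. By \eqref{eq:cocycle}, we have $Y_{zw_P}^{-1}Y_a=zw_P(Y_{w_Pz^{-1}a})$. Its $\tau_{w_P}$-coefficient vanishes unless $z=a$. In that case it equals $zw_P\big(\prod_{\alpha\in R_P^+}p(\alpha)\big)=z(D_P)$.
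\end{proof}

Extend $\sigma$ linearly to $\cH_P$ by $\tau_z\mapsto\tau_{\sigma(z)}$. Let $\cH\otimes_\sigma\cH$ be the tensor product with relations $aC\otimes b=a\otimes\sigma(C)b$ for $C\in\cH_P$. It has the basis $\tau_u\otimes\tau_{w^Pw^{-1}}$, where $u\in W$ and $w\in W^P$.

\begin{Th}\label{thm:product}
For every $v\in W$, we have in $\cH\otimes_\sigma\cH$
\[
\sum_{u\in W,\ w\in W^P}S(\oP_{u,w})|_v\ \tau_u\otimes\tau_{w^Pw^{-1}}=Y_v\otimes Y_{vw_Pw_0}^{-1}.
\]
\end{Th}

\begin{proof}
Write
\[
Y_{vw_Pw_0}^{-1}=\sum_{w\in W^P}\sigma(C_w)\,\tau_{w^Pw^{-1}},\qquad C_w\in\cH_P.
\]
For $z\in W_P$ we have $vzw_0=vw_Pw_0\cdot\sigma(zw_P)$. Also $w_Pw_0(Y_{\sigma(a)})=\sigma(Y_a)$ for $a\in W_P$, by the definition of $Y$. Hence \eqref{eq:cocycle} gives
\[
Y_{vzw_0}^{-1}=\sigma\big(v(Y_{zw_P}^{-1})\big)\cdot Y_{vw_Pw_0}^{-1}.
\]
Let $w\in W^P$. Since $w_0w^{-1}=\sigma(w_P)\cdot w^Pw^{-1}$, Lemma \ref{lem:cells} yields
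\[
S(\oS_w)|_{vz}=[\tau_{w_P}]\big(v(Y_{zw_P}^{-1})\,C_w\big).
\]
Now \eqref{eq:push}, \eqref{eq:prod} and Lemma \ref{lem:cells} give
\[
\sum_{u\in W}S(\oP_{u,w})|_v\,\tau_u
=\sum_{z\in W_P}\frac{S(\oS_w)|_{vz}}{vz(D_P)}\,Y_v\cdot v(Y_z)=Y_vC_w.
\]
The last equality is Lemma \ref{lem:orth}, with $v$ applied to the coefficients. Tensor with $\tau_{w^Pw^{-1}}$ and sum over $w$.
\end{proof}

For $q=1$, the algebra $\cH$ is the group algebra. Expanding both factors by Lemma \ref{lem:cells} then gives a formula without subtraction or division.

\begin{Coro}
Define $(w_P^R\gamma)|_v=\gamma|_{vw_P}$. For $u\in W$ and $w\in W^P$,
\[
\pi^*\SSM(\oP_{u,w})=\sum_{z\in W_P}\SSM(\oS^{uz})\cdot w_P^R\,\SSM(\oS_{wzw_P}).
\]
\end{Coro}

\section{Kac--Moody models}\label{sec:models}

\subsection{Definition and examples}
Suppose that $I\subset\tilde I$, compatibly with the Cartan matrices. This gives $W\subset\tilde W$, $Q\subset\tilde Q$ and a homomorphism $\iota\colon G\to\tilde G$. Write $\bar\chi\in X^*(T)$ for the restriction of $\chi\in\tilde Q$ along $\iota$. A second such embedding $i\mapsto i'$ gives maps $w\mapsto w'$, $\beta\mapsto\beta'$ and $\iota'\colon G\to\tilde G$.

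\begin{Defin}\label{def:model}
A \emph{model} of $G/P$ consists of two embeddings as above, an element $f_0\in\tilde W$, and a homomorphism $\rho\colon\tilde Q\to X^*(T)$. With $t=f_0(w^P)'$, we require:
\begin{enumerate}
\item[(M1)] $f_0$ is the shortest element of $Wf_0W'$, and $W\cap f_0W'f_0^{-1}=W_P$;
\item[(M2)] $t\alpha_j'=\alpha_j$ for $j\in J$;
\item[(M3)] $\rho(\beta)=\rho(t\beta')=\beta$ for $\beta\in Q$, and $\langle\rho(\chi),\alpha_j^\vee\rangle=\langle\chi,\alpha_j^\vee\rangle$ for $\chi\in\tilde Q$, $j\in J$.
\end{enumerate}
For $u\in W$ and $w\in W^P$, we put
\[
f_{u,w}=u\,t\,(w')^{-1}=u\,f_0\,(w^Pw^{-1})'.
\]
\end{Defin}

By (M2), we have $zf_0=f_0\sigma(z)'$ for $z\in W_P$. By (M1) and the theory of double cosets \cite[Section 2.3]{AB}, each element of $Wf_0W'$ is $f_{u,w}$ for a unique pair $(u,w)$. Moreover, lengths add in the factorization $u\cdot f_0\cdot(w^Pw^{-1})'$. So there is an injective linear map from $\cH\otimes_\sigma\cH$ to the Hecke algebra of $\tilde W$, given by
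\begin{equation}\label{eq:embed}
a\otimes b\longmapsto a\,\tau_{f_0}\,b',\qquad \tau_u\otimes\tau_{w^Pw^{-1}}\longmapsto\tau_{f_{u,w}}.
\end{equation}

\begin{Eg}[The doubled model]\label{eg:double}
Glue two copies $I,I'$ of the Dynkin diagram by identifying $j$ with $\sigma(j)'$ for $j\in J$, and add no further edges. Since $w^P$ is an isometry, this defines a symmetrizable generalized Cartan matrix of size $2|I|-|J|$. Put
\[
f_0=\id,\qquad \rho(\beta)=\beta,\qquad \rho(\beta')=(w^P)^{-1}\beta\qquad(\beta\in Q).
\]
The two formulas for $\rho$ agree on the glued nodes. Condition (M1) holds because $I\cap I'=J$. Condition (M2) holds because $t\alpha_j'=\alpha_{\sigma(j)}'=\alpha_j$. For (M3), note that $t\beta'=(w^P\beta)'$ and
\[
\langle(w^P)^{-1}\beta,\alpha_j^\vee\rangle=\langle\beta,\alpha_{\sigma(j)}^\vee\rangle=\langle\beta',\alpha_j^\vee\rangle.
\]
For instance, $\Fl(1,2;4)$ gives the diagram $A_5$, and $\Fl(1,3;4)$ gives $D_4^{(1)}$.
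\end{Eg}

For $\beta\in R$, let $r_\beta$ be $|\beta|^2$ divided by the smallest squared length of a root.

\begin{Eg}[Affine models]\label{eg:affine}
Take either $a_\beta=1$ for all $\beta\in R$ (the untwisted case), or $a_\beta=r_\beta$ for all $\beta$ (the twisted case). The elements $\beta+ka_\beta\delta$, $k\in\mathbb Z$, are the real roots of an affine Kac--Moody algebra \cite[Section 6.3]{Kac}. Let $\lambda\colon Q\to\mathbb Z$ be linear, with $\lambda(\alpha_j)=0$ for $j\in J$ and $\lambda(\alpha_i)\in a_{\alpha_i}\mathbb Z_{>0}$ for $i\notin J$.

The translation $t_\lambda\colon\beta\mapsto\beta-\lambda(\beta)\delta$ factors as $t\omega$, where $t\in\tilde W$ and $\omega$ is a diagram automorphism. Put $i'=\omega(i)$ and $\rho(\chi)=\bar\chi$. Then (M2) and (M3) are clear, and
\[
f_0\omega=t_\lambda(w^P)^{-1},\qquad f_{u,w}\omega=ut_\lambda w^{-1}.
\]
Both $f_0\omega$ and its inverse send $R^+$ to positive roots, and $W\cap t_\lambda Wt_\lambda^{-1}=W_P$. This gives (M1). From $(f_0\omega)^{-1}\beta=w^P\beta+\lambda(\beta)\delta$, we find
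\begin{equation}\label{eq:invaff}
\Inv(f_0)=\{ka_\beta\delta-\beta:\ \beta\in R^P,\ 1\leq k<\lambda(\beta)/a_\beta\}.
\end{equation}
For the smallest $\lambda$, the number $\lambda(\beta)/a_\beta$ is $\hP\beta$ in the untwisted case and $\hP\beta^\vee$ in the twisted case.
\end{Eg}

\subsection{The pullback and the bundle}
Fix a model, and let $L_0=[L,L]$. By (M3), each $\bar\chi-\rho(\chi)$ is a character of $L$. So there is a homomorphism $\zeta\colon L/L_0\to\tilde T$ with $\chi\circ\zeta=\bar\chi-\rho(\chi)$. Its image is killed by $R$, and therefore centralizes $\iota(G)$.

By (M2), a lift $\dot t$ of $t$ carries the root subgroups of $\pm\alpha_j'$ to those of $\pm\alpha_j$, for $j\in J$. After multiplying $\dot t$ by an element of $\tilde T$, we may assume that $\iota''=\operatorname{Ad}(\dot t)\circ\iota'$ agrees with $\iota$ on $L_0$. Define
\[
\phi\colon G/L_0\longrightarrow\tilde X,\qquad \phi(k)=\iota(k)\,\iota''(k)^{-1}\,\dot t\tilde B.
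\]
Let $T\times L/L_0$ act on $G/L_0$ by $(z,l)\cdot k=zkl^{-1}$. The second factor acts freely with quotient $G/L$, which is an affine bundle over $G/P$. Hence the equivariant cohomology and $K$-theory of $G/L_0$ are $H_T^*(G/P)$ and $K_T(G/P)$.

\begin{Prop}\label{prop:Phi}
The map $\phi$ is equivariant along $(z,l)\mapsto\iota(z)\zeta(l)^{-1}$. The pullback $\Phi=\phi^*$ satisfies, for $v\in W^P$,
\begin{equation}\label{eq:Phi}
\Phi(\gamma)|_v=\rho_v\big(\gamma|_{f_{v,v}}\big),\qquad \rho_v=v\circ\rho\circ v^{-1}.
\end{equation}
If $\rho(\chi)=\bar\chi$ for all $\chi$, then $\Phi$ is induced by a continuous map $G/P\to\tilde X$ equivariant for the compact torus.
\end{Prop}

\begin{proof}
Since $\tilde T$ fixes $\dot t\tilde B$, we have $\phi(zk)=\iota(z)\phi(k)$ for $z\in T$. For $l\in T$, write $\iota(l)\iota''(l)^{-1}=\zeta(l)\zeta''(l)$. Each root $t\beta'$ takes the value $\beta(l)$ on $\iota''(l)$. By (M3), it takes the same value on $\zeta(l)^{-1}\iota(l)$. So $\zeta''(l)$ centralizes $\iota''(G)$. Moving $\zeta(l)$ to the left and $\zeta''(l)$ to the right, we get $\phi(kl)=\zeta(l)\phi(k)$. As $L=TL_0$, this proves equivariance.

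The map $\phi$ sends $\dot vL_0$ to the fixed point $f_{v,v}$. The stabilizer of $\dot vL_0$ consists of the pairs $(z,v^{-1}zv)$. On it, $\chi\in\tilde Q$ pulls back to $\bar\chi-v(\bar\chi-\rho(\chi))$. This equals $\rho_v(\chi)$, because $v^{-1}\chi-\chi=v^{-1}\bar\chi-\bar\chi$ lies in $Q$. Formula \eqref{eq:Phi} follows.

If $\rho(\chi)=\bar\chi$, then $\zeta$ is trivial and $\phi$ descends to $G/L$. Restrict it to $K/(K\cap L)\cong G/P$, where $K$ is a maximal compact subgroup containing the compact torus.
\end{proof}

Formula \eqref{eq:Phi} extends $\Phi$ to arbitrary tuples of localizations, and in particular to the classes \eqref{eq:KM}.

By (M1), no $\xi\in\Inv(f_0)$ lies in $R$ or in $f_0R'$. So if $j\in J$ and $\xi\pm\alpha_j$ is a root, it again lies in $\Inv(f_0)$. The sum of the root spaces for $\Inv(f_0)$ is therefore an $L$-module, through $l\mapsto\iota(l)\zeta(l)^{-1}$. Let $\cN$ be the associated bundle on $G/P$. It has rank $\ell(f_0)$, and
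\begin{equation}\label{eq:kappa}
\kappa(\cN)|_v=\prod_{\xi\in\Inv(f_0)}p\big(v\rho(\xi)\big).
\end{equation}

\section{Comparison of the finite and Kac--Moody classes}\label{sec:comp}

\begin{Th}\label{thm:main}
For every model, every $u\in W$ and every $w\in W^P$, we have in both theories
\[
\Phi\big(S(\oS^{f_{u,w}})\big)=\kappa(\cN)\cdot S(\oP_{u,w}).
\]
\end{Th}

\begin{proof}
Fix $v\in W^P$ and put $d=w^Pv^{-1}$, so that $f_{v,v}=vf_0d'$. By \eqref{eq:cocycle},
\[
Y_{f_{v,v}}=Y_v\cdot v(Y_{f_0})\cdot vf_0(Y_{d'}).
\]
Apply $\rho_v$ to the coefficients. It is the identity on $Q$, so it fixes the first factor. By (M3),
\[
\rho_v(vf_0\beta')=v(w^P)^{-1}\beta=d^{-1}\beta\qquad(\beta\in Q).
\]
So the third factor becomes the primed copy of $d^{-1}(Y_d)$. By \eqref{eq:cocycle}, $d^{-1}(Y_d)=Y_{d^{-1}}^{-1}=Y_{vw_Pw_0}^{-1}$. With \eqref{eq:KM} and \eqref{eq:Phi}, we get
\begin{equation}\label{eq:all}
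\sum_{f\in\tilde W}\Phi\big(S(\oS^f)\big)|_v\ \tau_f=Y_v\cdot v\rho(Y_{f_0})\cdot\big(Y_{vw_Pw_0}^{-1}\big)',
\end{equation}
where the prime acts on the generators $\tau_i$ only.

By \eqref{eq:cocycle} and \eqref{eq:kappa}, the middle factor is $\kappa(\cN)|_v\,\tau_{f_0}$ plus terms $\tau_g$ with $g<f_0$. Such a term contributes only to the double coset $WgW'$, which differs from $Wf_0W'$ by (M1). So the part of \eqref{eq:all} supported on $Wf_0W'$ is the image under \eqref{eq:embed} of
\[
\kappa(\cN)|_v\cdot Y_v\otimes Y_{vw_Pw_0}^{-1}.
\]
Apply Theorem \ref{thm:product} and compare the coefficients of $\tau_{f_{u,w}}$.
\end{proof}

\begin{Eg}
Take the untwisted affine model. Right multiplication by $\omega$ identifies $\tilde X$ with a component of the affine flag variety of the adjoint group. Then \eqref{eq:Phi} is localization at $t_{v\lambda}$ followed by $\delta\mapsto0$, which is $\phi_\lambda^*$. By \eqref{eq:invaff}, the bundle $\cN$ has the weight $-\beta$ with multiplicity $\lambda(\beta)-1$ at the base point, as does $\cN_\lambda$. So we recover \eqref{eq:old}.
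\end{Eg}

\begin{Th}\label{thm:exact}
Consider the doubled model, and let $\mathcal B=\{f_{u,w}:u\leq w,\ w\in W^P\}$.
\begin{enumerate}
\item In both theories, $\Phi(S(\oS^f))$ equals $S(\oP_{u,w})$ if $f=f_{u,w}\in\mathcal B$, and vanishes if $f\notin\mathcal B$.
\item The map $\Phi\colon H^*_{\tilde T}(\tilde X)\to H_T^*(G/P)$ is surjective. Its kernel is generated by its part in $H^2_{\tilde T}(\tilde X)$ and the classes $[\Sigma^f]$ with $f\notin\mathcal B$.
\item Suppose that a graded ring homomorphism from the equivariant cohomology of some Kac--Moody flag variety sends SM classes of distinct cells to the SM classes of all the strata of $G/P$. Then its Dynkin diagram has at least $2|I|-|J|$ nodes.
\end{enumerate}
\end{Th}

\begin{proof}
(1) Here $f_0=\id$. So $\cN=0$, and \eqref{eq:all} is supported on $WW'$. Apply Theorem \ref{thm:main}, recalling that $\oP_{u,w}=\varnothing$ for $u\not\leq w$.

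(2) The length of $f_{u,w}\in\mathcal B$ is the codimension of $\oP_{u,w}$. So by (1), $\Phi$ sends $[\Sigma^{f_{u,w}}]$ to the class of the closure of $\oP_{u,w}$, and it kills the other Schubert classes. In particular, it factors through $H^*_{\tilde T}(Z)$, where $Z$ is the union of the cells $\oS_f$ with $f\in WW'$.

Project $Z$ to the partial flag variety of $\tilde G$ attached to $I'$. Since $I\cap I'=J$, this makes $Z$ a $G/B$-bundle over $G/P$. Line bundles on $\tilde X$ generate the rational cohomology of the fibre. By the Leray--Hirsch theorem, $H^*_{\tilde T}(Z)$ is generated by $H^2_{\tilde T}(Z)$ and the subring
\[
A=\bigoplus_{u\in W^P}\operatorname{Sym}(Q_{\mathbb Q})\,[\Sigma^u]
\]
pulled back from $G/P$. As $u=f_{u,w^P}$, the map $\Phi$ sends these classes $[\Sigma^u]$ to the Schubert basis of $H_T^*(G/P)$. Thus $\Phi|_A$ is an isomorphism, and we may view $\Phi$ as a retraction onto $A$. Its kernel in $H^*_{\tilde T}(Z)$ is then generated by the elements $\gamma-\Phi(\gamma)$ with $\gamma\in H^2_{\tilde T}(Z)$.

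(3) The class $\SSM(\oS^f)$ starts in complex degree $\ell(f)$, with constant term $1$ if $f=\id$. So each stratum of codimension one must correspond to a simple reflection. Such strata include $\oP_{s_i,w^P}$ for $i\in I$, because $w^P$ has full support, and $\oP_{\id,s_iw^P}$ for $i\notin\sigma(J)$. Their number is $2|I|-|J|$.
\end{proof}

\section{The optimal factor for the small torus}\label{sec:small}

In this section we assume only that $I\subset\tilde I$. For the invariant form on $\tilde Q$, the restriction $\chi\mapsto\bar\chi$ is the orthogonal projection to $Q_{\mathbb Q}$. We use the following facts from \cite[Sections 5.1--5.2]{Kac}.
\begin{itemize}
\item If $\xi$ is a root and $\alpha$ is a real root, then $\xi-k\alpha$ is a root or zero for all integers $k$ between $0$ and $\langle\xi,\alpha^\vee\rangle$.
\item A root $\xi$ is real if and only if $|\xi|^2>0$.
\item The positive imaginary roots are permuted by $\tilde W$, and each is conjugate to an antidominant one. Hence any two of them have inner product at most $0$.
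\end{itemize}

\begin{Lemma}\label{lem:length}
If $G$ has type $B_n$, $n\geq2$, assume that no real root restricts to zero. Let $g\in\tilde W$ be such that each $-\beta$, $\beta\in R^P$, is the restriction of an element of $\Inv(g)$. Then $\ell(g)\geq|R^P|+e_P$.
\end{Lemma}

\begin{proof}
This is clear in rank one, so let the rank of $G$ be at least two. Put $r=\max r_\beta$, and call all roots long if $r=1$. Let $\epsilon$ be a positive imaginary root with $\bar\epsilon=0$. Call it a \emph{long level} if $\epsilon-\beta$ is a real root for some long $\beta\in R$. Since $W$ fixes $\epsilon$, this then holds for all long $\beta$. Define \emph{short levels} in the same way.

\emph{Step 1. If $\beta\in R^P$, $\bar\epsilon=0$ and $\epsilon-\beta\in\Inv(g)$, then $\epsilon$ is a level, long or short as $\beta$ is.}
Since $\langle\epsilon-\beta,\beta^\vee\rangle=-2$, the element $\epsilon$ is a positive root. In type $B$ it is imaginary by assumption. In the other types there is $\gamma\in R$ with $\langle\gamma,\beta^\vee\rangle=1$. Then
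\[
\langle\gamma,(\epsilon-\beta)^\vee\rangle=-\frac{|\beta|^2}{|\beta|^2+|\epsilon|^2}
\]
is an integer, so $|\epsilon|^2\leq0$.

\emph{Step 2. Let $\gamma\in R$ and $k\geq1$. If $\epsilon$ is a long level, then $k\epsilon+\gamma$ is a positive root. If $\epsilon$ is a short level, then $kr_\gamma\epsilon+\gamma$ is a positive root.}
Let $\beta\in R$ be such that $\epsilon-\beta$ is a real root and $n=\langle\gamma,\beta^\vee\rangle>0$. Suppose that $\xi=j\epsilon+\gamma$ is a root, with $j\geq0$. From $|\epsilon|^2\leq0$ we get $\langle\xi,(\epsilon-\beta)^\vee\rangle\leq-n$. Hence
\[
s_\beta\big(\xi+n(\epsilon-\beta)\big)=\xi+n\epsilon
\]
is a root. If $\gamma$ and $\epsilon$ are both long or both short, take $\beta=\gamma$ and start from $j=0,1$. Otherwise take $\beta$ of the other length and start from $j=0$; then $n=1$ for a long level and $n=r$ for a short one. The resulting roots are positive, because $\epsilon$ has a positive coefficient outside $I$.

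\emph{Step 3. Counting inversions.}
Let $\eta(\xi)$ be the height of $g^{-1}\xi$. This linear function takes positive integer values on levels, and $\Inv(g)$ is the set of positive roots with $\eta<0$. Choose a long level $\epsilon_l$ and, if $r>1$, a short level $\epsilon_s$, with the smallest possible values $d_l,d_s$ of $\eta$. They exist by Step 1, as $R^P$ contains roots of each length. Step 1 also gives $\eta(\beta)>d_l$ for long $\beta\in R^P$, and $\eta(\beta)>d_s$ for short $\beta\in R^P$.

Let $E=\bigcup_{i\notin J}W_P\alpha_i$. The Lie algebra of the unipotent radical of $P$ is generated by irreducible $L$-modules whose extreme weights form $E$. So each $\gamma\in R^P$ is a nonnegative real combination of $E$, and the coefficients sum to $\hP\gamma$. After rescaling, $\gamma^\vee$ is a nonnegative combination of the $\beta^\vee$, $\beta\in E$, and the coefficients sum to $\hP\gamma^\vee$. Recall that $\beta^\vee$ is a fixed multiple of $\beta/r_\beta$. We distinguish two cases.

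Suppose that all roots in $E$ are long, or that $d_l\leq d_s$. Then $\eta>d_l$ on $E$, so $\eta(\gamma)>d_l\hP\gamma$ for $\gamma\in R^P$. By Step 2, the elements $k\epsilon_l-\gamma$ with $1\leq k\leq\hP\gamma$ lie in $\Inv(g)$.

Suppose that all roots in $E$ are short, or that $d_l\geq rd_s$. Then $\eta(\beta)>r_\beta d_s$ on $E$, so $\eta(\gamma)>r_\gamma d_s\hP\gamma^\vee$ for $\gamma\in R^P$. By Step 2, the elements $kr_\gamma\epsilon_s-\gamma$ with $1\leq k\leq\hP\gamma^\vee$ lie in $\Inv(g)$.

In both cases the lemma follows.

\emph{Step 4. There is no other case.}
Suppose that $E$ contains both lengths and that $d_s<d_l<rd_s$. Take $i,i_1\notin J$ with $\alpha_i$ long and $b=\alpha_{i_1}$ short. Apply to $\alpha_i$, in order, the reflections at the nodes strictly between $i$ and $i_1$. This gives a long root $a\in R^P$ with $(a,b)<0$.

Both $\tilde a=\epsilon_l-a$ and $\tilde b=\epsilon_s-b$ lie in $\Inv(g)$. We have
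\[
(\tilde a,\tilde b)\leq(a,b),\qquad|\tilde a|^2\leq|a|^2,\qquad|\tilde b|^2\leq|b|^2.
\]
So $\langle\tilde b,\tilde a^\vee\rangle\leq-1$ and $\langle\tilde a,\tilde b^\vee\rangle\leq-r$. The product of these integers is at most $3$. Otherwise the two reflections would produce infinitely many roots that are nonnegative combinations of $\tilde a$ and $\tilde b$, all lying in $\Inv(g)$. Hence $\langle\tilde b,\tilde a^\vee\rangle=-1$, which forces $(\epsilon_l,\epsilon_s)=|\epsilon_l|^2=0$. If $r=3$, then $|\epsilon_s|^2=0$ as well.

Now $-\epsilon_s-b=-s_b\tilde b$ is a real root. So is
\[
s_{\tilde a}(-\epsilon_s-b)=(\epsilon_l-\epsilon_s)-(a+b),
\]
and $a+b$ is short. As in Step 1, $\epsilon_l-\epsilon_s$ is a root. Its squared length is at most $0$ and $\eta$ is positive on it, so it is a short level. Thus $d_l\geq2d_s$, which forces $r=3$. In the same way,
\[
s_{\tilde b}(-\epsilon_l-a)=(3\epsilon_s-\epsilon_l)-(a+3b)
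\]
shows that $3\epsilon_s-\epsilon_l$ is a long level. Then $3d_s\geq2d_l\geq4d_s$, a contradiction.
\end{proof}

The lower bound needs the comparison identity only for the point stratum $\oP_{\id,\id}$.

\begin{Th}\label{thm:bound}
If $G$ has type $B_n$, $n\geq2$, assume that $T$ has isolated fixed points on $\tilde X$. Let $\psi\colon G/P\to\tilde X$ be continuous and equivariant for the compact torus of $T$. Suppose that
\[
\psi^*\SSM(\oS^f)=\kappa(\cN)\cdot\SSM(\oP_{\id,\id})\neq0
\]
for some $f\in\tilde W$ and some equivariant vector bundle $\cN$. Then $\operatorname{rk}\cN\geq e_P$. One of the affine models attains this bound for all strata at once.
\end{Th}

\begin{proof}
The image of the base point lies in a cell $\oS_g$, which is a linear representation of $\tilde T$. So it is joined to $g$ by a path of $T$-fixed points, and $\psi^*(\gamma)|_{\id}=\overline{\gamma|_g}$. The hypothesis gives
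\begin{equation}\label{eq:point}
[\tau_f]\,\overline{Y_g}=\prod_\chi\frac{\chi}{1+\chi}\neq0,
\end{equation}
where $\chi$ runs over $-R^P$ and the weights of $\cN$ at the base point.

Take a reduced word for $g$, with roots $\beta_1,\ldots,\beta_l$. If $\bar\beta_k=0$, delete the $k$th letter. This removes a factor $h_{i_k}(0)=1$ from $\overline{Y_g}$ and changes the later roots by multiples of $\beta_k$. So $\overline{Y_g}$ is unchanged. After shortening $g$ in this way, we may assume that all $\bar\beta_k\neq0$.

For $f\neq g$, only proper subwords contribute to the left side of \eqref{eq:point}, which is then a rational function of negative degree. The right side has degree zero, so $f=g$. Comparing denominators, we see that the $\bar\beta_k$ are the weights $\chi$, with multiplicity. Hence $\ell(g)=|R^P|+\operatorname{rk}\cN$.

A real root restricting to zero would give a curve of $T$-fixed points. So Lemma \ref{lem:length} applies and gives the bound. The last assertion follows from \eqref{eq:invaff} for the smallest $\lambda$, Proposition \ref{prop:Phi} and Theorem \ref{thm:main}.
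\end{proof}

We do not know whether the extra assumption in type $B$ can be dropped.

\section{Pipe dreams for partial flag varieties of type $A$}\label{sec:A}

Let $G/P=\Fl(k_1,\ldots,k_m;n)$ and $k=k_m$. The numbers $k_b$ cut $\{1,\ldots,n\}$ into $m+1$ blocks. As in \cite{FGSX}, write $\alpha_i=y_{i+1}-y_i$. Let $x_1,\ldots,x_k$ be the Chern roots of the duals of the first $m$ tautological subquotients, so that $x_i|_v=y_{v(i)}$. In $K$-theory we use their exponentials.

Choose integers $\lambda_1\geq\cdots\geq\lambda_n=0$ that are constant exactly on the blocks. Label $\oP_{u,w}$ by the affine permutation $f=ut_\lambda w^{-1}$, that is,
\[
f(w(i))=u(i)+n\lambda_i\qquad(1\leq i\leq n).
\]

\subsection{String diagrams}
We read string diagrams from top to bottom. Each string carries a parameter. The crossings cut the strings into pieces, and a \emph{coloring} assigns an integer to each piece.

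Suppose that just above a crossing the parameters are $a,b$ and the colors are $c,c'$, from left to right. Just below it, the colors must be $c',c$ (the pipes cross) or $c,c'$ (the pipes bump). The weight is
\[
\begin{array}{c|cc}
&\text{cross}&\text{bump}\\\hline
c<c'&p(b-a)&1-p(b-a)\\
c>c'&qp(b-a)&1-qp(b-a)
\end{array}
\]
and it is $1$ if $c=c'$. The weight of a coloring is the product over all crossings.

Let $V_N$ have the basis $\mathbb Z^N$. The Hecke algebra of $S_N$ acts on it on the right by
\[
c\,\tau_i=\begin{cases}cs_i,&c_i\leq c_{i+1},\\ q\,cs_i+(1-q)c,&c_i>c_{i+1}.\end{cases}
\]
This is a direct sum of modules induced from parabolic subalgebras. A crossing at positions $i,i+1$ acts as $h_i(b-a)$. So a diagram acts as a specialization of some $Y_g$, and its action depends only on the parameters and on how the endpoints are joined.

Let $X_b$ be the list of the $x_i$ in the $b$th block, in increasing order of $i$. Let $\Delta$ be a reduced diagram whose strings are ordered as follows:
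\[
\text{top: }\ y_1,\ldots,y_n,\ X_m,\ldots,X_1;\qquad\quad
\text{bottom: }\ X_1,\ldots,X_m,\ y_1,\ldots,y_n.
\]
It consists of a $k\times n$ grid of crossings with arguments $x_i-y_j$, and one crossing with argument $x_i-x_j$ for each pair $i<j\leq k$ in different blocks.

\begin{Defin}
Let $F_f(x;y)$ be the total weight of the colorings of $\Delta$ such that
\begin{itemize}
\item the string $y_j$ has top color $j$ and bottom color $f(j)$;
\item the top color of the string $x_i$ exceeds its bottom color $c_i$ by $n\lambda_i$.
\end{itemize}
\end{Defin}

The sum is finite. Indeed, the top and bottom colors agree as multisets, and $\lambda_i>0$ for $i\leq k$. So the smallest $c_i$ lies in $\{1,\ldots,n\}$, and the largest $c_i+n\lambda_i$ is one of the $f(j)$.

For $m=1$ and $\lambda_1=1$, the second condition says that the coloring extends periodically. In cohomology, we then get the periodic pipe dreams of \cite{FGSX} with the same weights.

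\subsection{The formula}

\begin{Th}\label{thm:pipe}
Let $u\in W$, $w\in W^P$ and $f=ut_\lambda w^{-1}$. Then $F_f$ is symmetric in each list $X_b$, and $F_f=S(\oP_{u,w})$ in both theories.
\end{Th}

\begin{proof}
Define an operator $M(x)$ on $V_k$ as follows. Its $(c,c')$-entry is the total weight of the colorings that satisfy the first condition and give $x_i$ the top color $c_i+n\lambda_i$ and the bottom color $c_i'$. Then $F_f$ is the sum of its diagonal entries.

Let $i,i+1\leq k$ lie in one block. Crossing the strings $x_i,x_{i+1}$ above $\Delta$ or below $\Delta$ joins the endpoints in the same way. Since $\lambda_i=\lambda_{i+1}$, shifting the colors does not change the weight of this crossing. So
\[
M(x)\,h_i(x_{i+1}-x_i)=h_i(x_{i+1}-x_i)\,M(s_ix).
\]
The operator $h_i(x_{i+1}-x_i)$ is invertible and preserves the span of each set $\{c,cs_i\}$. The corresponding diagonal blocks of $M(x)$ and $M(s_ix)$ are therefore conjugate. This proves the symmetry.

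Now fix $v\in W^P$ and set $x_i=y_{v(i)}$. The crossing of $x_i$ with $y_{v(i)}$ has argument $0$ and acts as the identity, so we delete it. In the new diagram, for $i\leq k$, the top end of $y_{v(i)}$ is joined to the bottom position $i$, and the top end of $x_i$ to the bottom position $k+v(i)$. The other strings are joined as before.

The same endpoints are joined by two diagrams in succession. The first acts on the first $n$ positions. It rearranges $y_1,\ldots,y_n$ into $y_{v(1)},\ldots,y_{v(n)}$, so it acts as $Y_v$. The last $n$ positions then carry the same list with its $m+1$ blocks in reverse order, which is the list belonging to $vw_Pw_0$. The second diagram sorts them back into $y_1,\ldots,y_n$, so it acts as $Y_{vw_Pw_0}^{-1}$.

The first $k$ outputs of the first diagram are the colors $c_i$. The last $k$ inputs of the second are the colors $c_i+n\lambda_i$. Let $\Theta\colon V_n\to V_n$ add $n\lambda_i$ to the $i$th entry and then reverse the order of the $m+1$ blocks. Summing over $c$, we see that $F_f|_v$ is the coefficient of $(f(1),\ldots,f(n))$ in
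\[
(1,\ldots,n)\,Y_v\,\Theta\,Y_{vw_Pw_0}^{-1}.
\]

We have $\tau_j\Theta=\Theta\tau_{\sigma(j)}$ for $j\in J$. So $a\otimes b\mapsto(1,\ldots,n)\,a\,\Theta\,b$ is well defined on $\cH\otimes_\sigma\cH$. The sequence $(1,\ldots,n)\tau_u\Theta$ lists the values of $ut_\lambda(w^P)^{-1}$, and the entries in each of its blocks are smaller than those in later blocks. A reduced word for $w^Pw^{-1}$ exchanges only entries from different blocks, each pair at most once. So every step is an ascent, and $\tau_u\otimes\tau_{w^Pw^{-1}}$ is sent to the list of values of $ut_\lambda w^{-1}$. These lists are distinct for distinct $(u,w)$. Theorem \ref{thm:product} now gives $F_f|_v=S(\oP_{u,w})|_v$.
\end{proof}

\begin{Eg}
For complete flags in $\mathbb C^3$ and $\lambda=(2,1,0)$, the diagram $\Delta$ acts as
\[
h_4(x_1-x_2)\,h_3(x_1-y_3)h_2(x_1-y_2)h_1(x_1-y_1)\,h_4(x_2-y_3)h_3(x_2-y_2)h_2(x_2-y_1).
\]
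If all pipes bump, the colors are $(1,2,3,5,7)$, and $f=(3,5,7)$ labels the open stratum. For $u=\id$ and $w=231$, we have $f=(3,7,5)$. Two colorings for this $f$ have a single cross, one for each factor $h_4$. So the lowest degree term of $F_f$ in cohomology is
\[
(x_1-x_2)+(x_2-y_3)=x_1-y_3.
\]
This is the class of the Schubert divisor $\Sigma_{231}$, as expected.
\end{Eg}

\end{document}
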